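\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmheat}{Theorem \ref{thm:heat}}
\newtheorem*{corpoly}{Corollary \ref{cor:polyhedron}}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\K{\mathcal K}
\def\Sc{\mathcal S}
\def\Hess{\operatorname{Hess}}

\title[Log-concavity and affine characters]{Log-concavity along root systems and characters of affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

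\begin{abstract}
Let $\g$ be a Kac--Moody algebra of affine or finite type. Let $\lambda,\mu,\lambda',\mu'$ be dominant integral weights such that $\lambda+\mu=\lambda'+\mu'$ and such that, on every real coroot, the value of $\lambda'$ lies between those of $\lambda$ and $\mu$. The conjecture of Lam, Postnikov and Pylyavskyy, extended to $\g$, predicts that $L(\lambda)\otimes L(\mu)$ embeds in $L(\lambda')\otimes L(\mu')$. We prove the resulting inequality between characters at every real point of their domain of convergence, and we determine the cases of equality. This covers all affine types, twisted or not, and the four levels may differ. We do not prove that the embedding exists.

The proof uses a strengthening of log-concavity attached to the root system. We show that it is preserved by the heat flow, and deduce that the numerator of the Weyl--Kac formula has this property as a function of the highest weight.
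\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Okounkov observed that many quantities attached to an irreducible representation depend log-concavely on its highest weight \cite{Ok97,Ok03}. For tensor products, this suggests that $L(\lambda)\otimes L(\mu)$ should grow when $\lambda$ and $\mu$ approach each other while their sum stays fixed. Several statements of this kind were proved for Schur functions by Lam, Postnikov and Pylyavskyy \cite{LPP}.

The same authors proposed a precise meaning for ``approach''. One requires that
\begin{equation}\label{eq:between}
\lambda+\mu=\lambda'+\mu'
\quad\text{and}\quad
\min(\lambda(\beta),\mu(\beta))\leq \lambda'(\beta)\leq \max(\lambda(\beta),\mu(\beta))
\end{equation}
for every coroot $\beta$. Their conjecture, recorded in \cite{DP}, states that $L(\lambda)\otimes L(\mu)$ then embeds in $L(\lambda')\otimes L(\mu')$. For $\mathfrak{sl}_n$, Dobrovolska and Pylyavskyy proved that every component of the first product occurs in the second \cite{DP}. Speyer recently proved the whole conjecture for $\mathfrak{sl}_n$ \cite{Sp}; see \cite{LN} for skew shapes.

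Chari, Fourier and Sagaki studied the problem for all simple Lie algebras \cite{CFS}. They established special cases and, in general, the inequality between the dimensions of the two products. Condition \eqref{eq:between} also makes sense for an affine Lie algebra, with $\beta$ running over the real coroots. Containment of supports and tensor product multiplicities in this setting are studied in \cite{Aff1,Aff2}. As far as we know, the conjecture is open for a general algebra of finite or affine type.

An embedding would force the inequality
\begin{equation}\label{eq:char}
\chi_\lambda(h)\chi_\mu(h)\leq \chi_{\lambda'}(h)\chi_{\mu'}(h)
\end{equation}
between characters, at every real point $h$ where they converge. For dimensions, and more generally for principal specializations, \eqref{eq:char} follows from a product formula, one root at a time. At other points there is no such formula. This is already the case for the homogeneous graded dimension of a module over an affine algebra. In this article we prove \eqref{eq:char} at all real points, for all affine and finite types. We are not aware of an earlier proof in this generality. Our result is weaker than the conjecture: it compares weighted sums of multiplicities, and not the multiplicities one by one.

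The idea is to regard the highest weight as a continuous variable. The numerator of the character formula is then the probability that a Brownian motion with drift never leaves the Weyl chamber. This interpretation is known, see \cite{BBO} in finite type and \cite{De} in affine type. Brascamp and Lieb showed how to deduce log-concavity of such probabilities from Pr\'ekopa's theorem by discretizing time \cite{BL}. Their argument gives \eqref{eq:char} when the four weights lie on a line.

Condition \eqref{eq:between} allows many other configurations, and for these we need a version of Pr\'ekopa's theorem adapted to the root system. In type $A$ one can use the lattice operations on coordinates, as in the theory of multivariate total positivity \cite{KR} and in \cite{Sp}. We use no coordinates. Instead we apply Hamilton's maximum principle for tensors \cite{Ha} to a cone of quadratic forms defined by the roots. This cone is preserved by the heat flow essentially because two simple roots form a non-acute angle.

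Section \ref{sec:background} fixes the notation and states the results. The cone of quadratic forms is studied in section \ref{sec:cone}, and its invariance under the heat flow is proved in section \ref{sec:heat}. Section \ref{sec:numerators} applies this to characters. Section \ref{sec:examples} contains examples, one of which shows that the inequality for numerators can fail in indefinite type. Section \ref{sec:questions} lists what remains open.

\section{Background and main results}\label{sec:background}

\subsection{Algebras of finite and affine type}
Let $\g$ be the Kac--Moody algebra of an indecomposable generalized Cartan matrix of finite or affine type, indexed by a set $I$. Let $\h$ be the real form of its Cartan subalgebra. We write $\alpha_i\in\h^*$ and $\alpha_i^\vee\in\h$ for the simple roots and coroots, and $W$ for the Weyl group. We write $(-,-)$ for a standard invariant form on $\h$, so that $(\alpha_i^\vee,-)$ is a positive multiple of $\alpha_i$.

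Let $V^*\subset\h$ be the span of the simple coroots, and let $V$ be its dual. A weight defines a point of $V$ by restriction, which we denote by the same letter. We view the set
\[
\Phi=W\{\alpha_i^\vee : i\in I\}
\]
of real coroots as a set of linear forms on $V$. It satisfies $\Phi=-\Phi$. For $\beta,\gamma\in\Phi$ we have $(\gamma,\gamma)>0$ and
\[
s_\gamma\beta=\beta-\frac{2(\beta,\gamma)}{(\gamma,\gamma)}\gamma\in\Phi .
\]
The coordinates of $x\in V$ are $x_i=\alpha_i^\vee(x)$, and we put $|x|^2=\sum_i x_i^2$. The open chamber is
\[
C=\{x\in V : x_i>0\text{ for all }i\in I\}.
\]
It contains $\rho=(1,\dots,1)$.

In finite type, the form is positive definite on $V^*=\h$, and we set $\Omega=V$ and $Y=\h$. In affine type, the form is positive semidefinite on $V^*$. Its radical is spanned by the canonical central element $c$, which is a combination of all the $\alpha_i^\vee$ with positive coefficients. The linear form $(c,-)$ on $\h$ is a positive multiple of the minimal imaginary root $\delta$. In this case we set
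\[
\Omega=\{x\in V : c(x)>0\},\qquad Y=\{h\in\h : \delta(h)>0\}.
\]
We call $h\in Y$ \emph{dominant} if all $\alpha_i(h)\geq0$, and \emph{strictly dominant} if all $\alpha_i(h)>0$.

We use the following standard facts, for which we refer to \cite[\S\S3.12, 5.8, 6.3, 6.5]{Kac}.
\begin{enumerate}
\item[(F1)] Every element of $Y$ is $W$-conjugate to a dominant one. If $h$ is dominant, then $h-wh$ is a non-negative combination of simple coroots for every $w\in W$. It is non-zero if $h$ is strictly dominant and $w\neq1$.
\item[(F2)] In affine type, $\Phi$ is a finite union of strings $\beta+\Z rc$ with $r>0$.
\item[(F3)] In affine type, $W$ has a subgroup of finite index formed by the translations
\[
t_\gamma h=h+(c,h)\gamma-\Bigl((h,\gamma)+\tfrac12(\gamma,\gamma)(c,h)\Bigr)c ,
\]
where $\gamma$ runs over a lattice in a complement of $\R c$ in $V^*$.
\end{enumerate}

\subsection{Characters}
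For a dominant integral weight $\lambda$, let $L(\lambda)$ be the simple module of highest weight $\lambda$. Its character
\[
\chi_\lambda(h)=\sum_{\nu}\dim L(\lambda)_\nu\, e^{\nu(h)}
\]
converges on $Y$ to a continuous $W$-invariant function \cite[\S\S10.6, 11.10]{Kac}.

For $h\in Y$ and $x\in\Omega$, define the \emph{numerator}
\[
u_h(x)=\sum_{w\in W}(-1)^{\ell(w)}e^{-(h-wh)(x)} .
\]
This makes sense because $h-wh\in V^*$. In affine type, (F3) shows that it is a finite sum of theta series. These converge absolutely and locally uniformly on a complex neighbourhood of $Y\times\Omega$. Hence $u_h(x)$ is real analytic in $(h,x)$ and can be differentiated term by term. The Weyl--Kac formula \cite[Theorem 10.4]{Kac} reads
\begin{equation}\label{eq:WK}
u_h(\rho)\,\chi_\lambda(h)=e^{\lambda(h)}\,u_h(\lambda+\rho).
\end{equation}

\subsection{The heat flow}
Since the form is positive semidefinite on $V^*$, there is a Brownian motion $(B_t)$ in $V$, starting at $0$, such that
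\[
\E[\xi(B_t)\xi'(B_t)]=t(\xi,\xi')\qquad(\xi,\xi'\in V^*).
\]
We write $P_tF(x)=\E[F(x+B_t)]$. The generator of this semigroup is $\frac12\Delta$, where
\[
\Delta=\sum_{i,j\in I}(\alpha_i^\vee,\alpha_j^\vee)\frac{\partial^2}{\partial x_i\partial x_j}.
\]
In finite type $\Delta$ is elliptic. In affine type $c(B_t)=0$, and $\Delta$ is an elliptic operator along the level sets of $c$.

The differential $df$ of a function on $V$ takes values in $V^*$, so that $(df,df')$ is defined. We write $\partial_v$ for the derivative in the direction $v\in V$. To $h\in Y$ we attach the \emph{drift} $b_h\in V$, defined by $\xi(b_h)=(h,\xi)$ for $\xi\in V^*$, and the operator
\[
\mathcal L_h=\tfrac12\Delta+\partial_{b_h}.
\]
If $h$ is strictly dominant, then $b_h\in C$. In affine type $c(b_h)>0$ for every $h\in Y$, so that $\mathcal L_h$ is parabolic, with $-c(x)$ as time.

Two classical results will be needed. The first is Pr\'ekopa's theorem \cite{Pr}, that marginals of log-concave functions are log-concave. It implies that $P_tF$ is log-concave whenever $F$ is bounded and log-concave. The second is the strong maximum principle of Hopf and Nirenberg \cite[Chapters 2 and 3]{PW}, in the following form.

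\begin{lemma}\label{lem:SMP}
Let $h\in Y$, and let $m\geq0$ be a real analytic function on $C$. Suppose that
\[
\mathcal L_hm+(\omega,dm)\leq km
\]
for some continuous functions $\omega:C\to V^*$ and $k:C\to\R_{\geq0}$. Then $m$ is either positive everywhere or identically zero.
\end{lemma}
\begin{proof}
Suppose that $m(x)=0$. In finite type, the elliptic strong maximum principle shows that $m$ vanishes near $x$. In affine type, the term $(\omega,dm)$ only involves derivatives along the level sets of $c$. The parabolic strong maximum principle then shows that $m$ vanishes at the points $y$ near $x$ with $c(y)>c(x)$. In both cases $m$ vanishes on a non-empty open set, and so on $C$ by analyticity.
\end{proof}

\subsection{Main results}
Two vectors $v,v'\in V$ are called \emph{compatible} if
\[
\beta(v)\beta(v')\geq0\quad\text{for all }\beta\in\Phi .
\]
A non-negative function $F$ on a convex subset of $V$ is called \emph{$\Phi$-log-concave} if
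\begin{equation}\label{eq:four}
F(x)F(x+v+v')\leq F(x+v)F(x+v')
\end{equation}
whenever $v,v'$ are compatible and the four points lie in its domain. Every vector is compatible with itself, and the case $v=v'$ is midpoint log-concavity.

In definition \ref{def:S} we introduce a class $\Sc$ of smooth $\Phi$-log-concave functions on $V$, subject to boundedness conditions. Our analogue of Pr\'ekopa's theorem is the following.

\begin{thmheat}
If $F\in\Sc$, then $P_tF\in\Sc$ for every $t\geq0$.
\end{thmheat}

A \emph{$\Phi$-polyhedron} is a finite intersection of half-spaces $\{x:\beta(x)\geq r\}$, with $\beta\in\Phi$ and $r\in\R$.

\begin{corpoly}
Let $D$ be a $\Phi$-polyhedron and let $b\in V$. Then
\[
x\longmapsto\Pr(x+B_t+tb\in D\text{ for all }t\geq0)
\]
is $\Phi$-log-concave on $V$.
\end{corpoly}

Taking for $D$ the closed chamber leads to the main result of the article.

\begin{thmmain}
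Let $\g$ be indecomposable of affine or finite type. Let $\lambda,\mu,\lambda',\mu'$ be dominant integral weights satisfying \eqref{eq:between} for every real coroot $\beta$. Then
\[
\chi_\lambda(h)\chi_\mu(h)\leq\chi_{\lambda'}(h)\chi_{\mu'}(h)\qquad\text{for every }h\in Y .
\]
If $\lambda'$ agrees with $\lambda$ on all coroots, or with $\mu$ on all coroots, the two sides are equal. Otherwise the inequality is strict for every $h\in Y$.
\end{thmmain}

\section{Compatible pairs and quadratic forms}\label{sec:cone}

\subsection{Compatible pairs}
We begin with three properties of the root system.

\begin{lemma}\label{lem:obtuse}
Let $v,v'$ be compatible, and let $\beta,\gamma\in\Phi$ satisfy
\[
\beta(v)>0,\quad\beta(v')=0,\qquad\gamma(v)=0,\quad\gamma(v')>0 .
\]
Then $(\beta,\gamma)\leq0$.
\end{lemma}
\begin{proof}
The coroot $s_\gamma\beta$ takes the positive value $\beta(v)$ at $v$. Its value at $v'$ is therefore non-negative. This value is $-2(\beta,\gamma)\gamma(v')/(\gamma,\gamma)$.
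\end{proof}

\begin{lemma}\label{lem:polyhedral}
For every $v\in V$ there are a finite set $S_v\subset\{\beta\in\Phi:\beta(v)>0\}$ and a set $Z_v\subset\{c,-c\}$, empty in finite type, with the following property. A vector $v'$ is compatible with $v$ if and only if $\xi(v')\geq0$ for all $\xi\in S_v\cup Z_v$.
\end{lemma}
\begin{proof}
Put $\Phi_v=\{\beta\in\Phi:\beta(v)>0\}$. As $\Phi=-\Phi$, a vector $v'$ is compatible with $v$ if and only if all elements of $\Phi_v$ are non-negative on $v'$. In finite type we take $S_v=\Phi_v$.

In affine type, each string of (F2) meets $\Phi_v$ in the empty set, a half-string or the whole string. Thus $\Phi_v$ is a finite union of sets $\beta+\Z_{\geq0}\,rz$, with $r>0$ and $z\in\{c,-c\}$. All elements of such a set are non-negative on $v'$ if and only if $\beta$ and $z$ are. We let $S_v$ consist of these $\beta$, and $Z_v$ of these $z$.
\end{proof}

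\begin{lemma}\label{lem:irreducible}
If $v,v'\in V$ are non-zero, then $\beta(v)\beta(v')\neq0$ for some $\beta\in\Phi$.
\end{lemma}
\begin{proof}
Let $\Psi=\{\beta\in\Phi:\beta(v)\neq0\}$, which is not empty. Its span is stable under $s_\gamma$ for $\gamma\in\Psi$. If $\gamma\in\Phi\setminus\Psi$, then $s_\gamma$ preserves $\Psi$ itself. Hence the span of $\Psi$ is $W$-stable, and so it contains a simple coroot. Since the Dynkin diagram is connected, it contains all of them. Thus $\Psi$ spans $V^*$, and one of its elements does not vanish at $v'$.
\end{proof}

\subsection{The cone of positive forms}
For a symmetric bilinear form $M$ on $V$, we write $Mv\in V^*$ for the linear form $M(v,-)$.

\begin{defi}
We denote by $\K$ the set of symmetric bilinear forms $M$ on $V$ such that $M(v,v')\geq0$ for all compatible $v,v'$.
\end{defi}

This is a closed convex cone of positive semidefinite forms. It contains $\beta\otimes\beta$ for every $\beta\in\Phi$. Let $\mathcal P$ be the compact set of compatible pairs $(v,v')$ with $|v|=|v'|=1$.

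\begin{lemma}\label{lem:interior}
There is a symmetric bilinear form $M_0$ such that $M_0(v,v')\geq1$ for all $(v,v')\in\mathcal P$.
\end{lemma}
\begin{proof}
By lemma \ref{lem:irreducible}, the open sets $\{\beta(v)\beta(v')>0\}$ cover $\mathcal P$. Choose a finite subcover. Each form $\beta\otimes\beta$ is non-negative on $\mathcal P$, so the sum of those in the subcover is positive on $\mathcal P$. A multiple of this sum has the required property.
\end{proof}

The next inequality will control the non-linear term in the equation satisfied by Hessians.

\begin{prop}\label{prop:reaction}
Let $v,v'$ be compatible. There is a constant $\kappa\geq0$, depending on $v$ and $v'$, such that for all $M\in\K$,
\[
(Mv,Mv')\leq\kappa\,\bigl(M(v,v)+M(v',v')\bigr)\,M(v,v').
\]
In particular, if $M\in\K$ and $M(v,v')=0$, then $(Mv,Mv')\leq0$.
\end{prop}
\begin{proof}
The linear form $Mv$ is non-negative on all vectors compatible with $v$, and similarly for $v'$. By lemma \ref{lem:polyhedral} and Farkas' lemma, we can write
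\[
Mv=\sum_{\xi\in S_v\cup Z_v}p_\xi\,\xi,\qquad
Mv'=\sum_{\xi\in S_{v'}\cup Z_{v'}}q_\xi\,\xi,
\]
with non-negative coefficients. Both $v$ and $v'$ are compatible with $v$ and with $v'$. Hence every term of these sums is non-negative at $v$ and at $v'$. For $\beta\in S_v$ and $\gamma\in S_{v'}$, it follows that
\begin{align}
p_\beta\,\beta(v)&\leq M(v,v), & q_\gamma\,\gamma(v')&\leq M(v',v'),\label{eq:b1}\\
p_\beta\,\beta(v')&\leq M(v,v'), & q_\gamma\,\gamma(v)&\leq M(v,v').\label{eq:b2}
\end{align}
The elements of $Z_v$ and $Z_{v'}$ lie in the radical of the form on $V^*$. Therefore
\[
(Mv,Mv')=\sum_{\beta\in S_v,\ \gamma\in S_{v'}}p_\beta\,q_\gamma\,(\beta,\gamma).
\]
We bound each of these finitely many terms.
\begin{itemize}
\item If $\beta(v')=\gamma(v)=0$, the term is non-positive by lemma \ref{lem:obtuse}.
\item If $\beta(v')>0$, then \eqref{eq:b1} and \eqref{eq:b2} give
$p_\beta q_\gamma\leq \dfrac{M(v,v')M(v',v')}{\beta(v')\gamma(v')}$.
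\item If $\gamma(v)>0$, they give
$p_\beta q_\gamma\leq \dfrac{M(v,v)M(v,v')}{\beta(v)\gamma(v)}$.
\end{itemize}
The sets $S_v$ and $S_{v'}$ do not depend on $M$, and the proposition follows.
\end{proof}

\section{$\Phi$-log-concave functions and the heat flow}\label{sec:heat}

\subsection{A class of smooth functions}

\begin{lemma}\label{lem:hessian}
Let $\varphi$ be a smooth function on an open convex subset of $V$. Then $e^{-\varphi}$ is $\Phi$-log-concave if and only if $\Hess\varphi$ takes its values in $\K$.
\end{lemma}
\begin{proof}
Whenever the four points lie in the domain, we have
\begin{multline}\label{eq:integral}
\varphi(x)+\varphi(x+v+v')-\varphi(x+v)-\varphi(x+v')\\
=\int_0^1\!\!\int_0^1\partial_v\partial_{v'}\varphi(x+sv+s'v')\,ds\,ds' .
\end{multline}
This shows that the condition is sufficient. For the converse, apply \eqref{eq:four} to $\varepsilon v$ and $\varepsilon v'$, divide \eqref{eq:integral} by $\varepsilon^2$ and let $\varepsilon\to0$.
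\end{proof}

\begin{defi}\label{def:S}
We denote by $\Sc$ the set of smooth functions $F:V\to(0,\infty)$ such that
\begin{enumerate}
\item $F$ and each of its partial derivatives, of every order, are bounded;
\item $\Hess(-\log F)$ is bounded and takes its values in $\K$.
\end{enumerate}
\end{defi}

The set $\Sc$ is stable under products and translations. Put $\theta(s)=(1+e^{-s})^{-1}$. All derivatives of $\theta$ are bounded, and $(-\log\theta)''=\theta(1-\theta)$ takes values in $(0,\frac14]$. Hence $\Sc$ contains the functions
\begin{equation}\label{eq:cutoff}
x\longmapsto\theta\Bigl(\frac{\beta(x)-r}{\varepsilon}\Bigr)
\qquad(\beta\in\Phi,\ r\in\R,\ \varepsilon>0).
\end{equation}

\subsection{Invariance under the heat flow}
The proof of the next theorem follows the scheme of Hamilton's maximum principle \cite{Ha}. We give all the details, since $V$ is not compact and $\Delta$ may be degenerate.

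\begin{theorem}\label{thm:heat}
If $F\in\Sc$, then $P_tF\in\Sc$ for every $t\geq0$.
\end{theorem}
\begin{proof}
Fix $T>0$. Spatial derivatives commute with $P_t$, so $P_tF$ satisfies the first condition of definition \ref{def:S}. Moreover $P_tF(x)$ is positive and smooth on $[0,T]\times V$, and it solves the heat equation. Put
\[
\varphi(t,x)=-\log P_tF(x),\qquad H(t,x)=\Hess_x\varphi(t,x).
\]

We first check that $H$ is bounded. It is positive semidefinite by Pr\'ekopa's theorem. Write $\varphi_0=-\log F$, and let $\langle f\rangle=P_t(fF)(x)/P_tF(x)$, which is the average of $f$ for a probability measure. Differentiating twice gives
\[
H(v,v)=\langle\partial_v^2\varphi_0\rangle-\langle(\partial_v\varphi_0)^2\rangle+\langle\partial_v\varphi_0\rangle^2\leq\sup_V\partial_v^2\varphi_0 .
\]
So there is a constant $C_0$ with $|H(v,v')|\leq C_0|v||v'|$ on $[0,T]\times V$. In particular $d\varphi$ grows at most linearly in $x$, uniformly for $t\in[0,T]$.

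The heat equation reads $\partial_t\varphi=\frac12\Delta\varphi-\frac12(d\varphi,d\varphi)$. Introduce the operator
\[
\mathcal Df=\partial_tf-\tfrac12\Delta f+(d\varphi,df).
\]
Applying $\partial_v\partial_{v'}$ to the equation, for fixed $v,v'\in V$, we get
\begin{equation}\label{eq:riccati}
\mathcal D\bigl(H(v,v')\bigr)=-(Hv,Hv').
\end{equation}

Let $M_0$ be as in lemma \ref{lem:interior}. For $A,\varepsilon>0$, put
\[
\eta(t,x)=\varepsilon e^{At}(1+|x|^2),\qquad \widetilde H=H+\eta M_0 .
\]
By the linear growth of $d\varphi$, there is a constant $C_1$ such that
\begin{equation}\label{eq:barrier}
\mathcal D\eta\geq(A-C_1)\eta .
\end{equation}
Since $H$ is bounded, there is a constant $C_2\geq0$ such that
\begin{equation}\label{eq:perturb}
(Hv,Hv')\leq(\widetilde Hv,\widetilde Hv')+C_2\eta
\qquad\text{whenever }(v,v')\in\mathcal P\text{ and }\eta\leq C_0 .
\end{equation}
Neither constant depends on $A$ or $\varepsilon$. We fix $A>C_1+C_2$.

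We claim that $\widetilde H(v,v')>0$ on $[0,T]\times V\times\mathcal P$. This holds at $t=0$, because $H(0,x)\in\K$. It also holds wherever $\eta>C_0$, and hence outside a compact set. If the claim fails, there is therefore a first time $t_0>0$ at which $\widetilde H(t_0,x_0)(v,v')=0$ for some $x_0\in V$ and some $(v,v')\in\mathcal P$. We then have $\eta(t_0,x_0)\leq C_0$, and $\widetilde H(t,x)\in\K$ for all $t\leq t_0$ and all $x$.

Consider the scalar function $f=\widetilde H(v,v')$, for this fixed pair. It is non-negative on $[0,t_0]\times V$ and vanishes at $(t_0,x_0)$. At that point $\partial_tf\leq0$, $df=0$ and $\Delta f\geq0$, so that $\mathcal Df\leq0$. On the other hand, proposition \ref{prop:reaction} gives $(\widetilde Hv,\widetilde Hv')\leq0$ at $(t_0,x_0)$. By \eqref{eq:riccati}, \eqref{eq:barrier} and \eqref{eq:perturb},
\[
\mathcal Df=-(Hv,Hv')+M_0(v,v')\,\mathcal D\eta\geq(A-C_1-C_2)\eta>0 .
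\]
This contradiction proves the claim. Letting $\varepsilon\to0$, we conclude that $H(t,x)\in\K$ on $[0,T]\times V$.
\end{proof}

\subsection{Survival probabilities}
We now discretize time, as in \cite{BL}.

\begin{corol}\label{cor:polyhedron}
Let $D$ be a $\Phi$-polyhedron and let $b\in V$. Then
\[
x\longmapsto\Pr(x+B_t+tb\in D\text{ for all }t\geq0)
\]
is $\Phi$-log-concave on $V$.
\end{corol}
\begin{proof}
Write $X_t=x+B_t+tb$. Let $\Theta_\varepsilon\in\Sc$ be the product of the functions \eqref{eq:cutoff} over the half-spaces defining $D$. For $s>0$, consider the operator
\[
RF(x)=P_s(\Theta_\varepsilon F)(x+sb).
\]
It preserves $\Sc$ by theorem \ref{thm:heat}. By the Markov property,
\[
R^N1(x)=\E\Bigl[\prod_{j=1}^N\Theta_\varepsilon(X_{js})\Bigr].
\]
This function of $x$ is therefore $\Phi$-log-concave, by lemma \ref{lem:hessian}.

Inequality \eqref{eq:four} is preserved by pointwise limits. For $\beta\in\Phi$ and $t>0$, the variable $\beta(X_t)$ is Gaussian with positive variance, so it has no atoms. Letting $\varepsilon\to0$, we see that
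\[
x\longmapsto\Pr(X_{js}\in D\text{ for }1\leq j\leq N)
\]
is $\Phi$-log-concave. Finally take $s=2^{-n}$ and $N=n2^n$. Since $D$ is closed and the paths are continuous, these events decrease to the event in the statement as $n\to\infty$.
\end{proof}

\section{Weyl--Kac numerators and characters}\label{sec:numerators}

\subsection{Numerators at strictly dominant points}

\begin{lemma}\label{lem:pde}
Let $h\in Y$. Then $\mathcal L_hu_h=0$ on $\Omega$, and $u_h$ vanishes on $\Omega\cap\ker\beta$ for every $\beta\in\Phi$.
\end{lemma}
\begin{proof}
Put $\xi=h-wh$. The equality $(wh,wh)=(h,h)$ gives $(\xi,\xi)=2(h,\xi)$. Hence
\[
\mathcal L_he^{-\xi}=\Bigl(\tfrac12(\xi,\xi)-(h,\xi)\Bigr)e^{-\xi}=0 .
\]
Next, $s_\beta wh-wh$ is a multiple of $\beta$. So the terms indexed by $w$ and $s_\beta w$ cancel on $\ker\beta$.
\end{proof}

The probabilistic formula below is known, see \cite{BBO,De}. We include a proof which applies to all the types considered here.

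\begin{prop}\label{prop:survival}
Let $h\in Y$ be strictly dominant. For every $x\in C$,
\[
u_h(x)=\Pr(x+B_t+tb_h\in\overline C\text{ for all }t\geq0).
\]
The function $u_h$ is positive and $\Phi$-log-concave on $C$.
\end{prop}
\begin{proof}
Put $X_t=x+B_t+tb_h$, and let $\tau$ be the first time at which $X_t\notin C$. In affine type $c(X_t)=c(x)+t\,c(b_h)\geq c(x)$, so the process stays in $\Omega$.

By (F1), each form $h-wh$ is non-negative on $\overline C$. In finite type, $u_h$ is thus bounded on $\overline C$. In affine type, the sum $\sum_we^{-(h-wh)(y)}$ is non-increasing along the rays of $\overline C$. It is bounded on the compact simplex $\{y\in\overline C:c(y)=c(x)\}$, and hence on $\{y\in\overline C:c(y)\geq c(x)\}$. In both types, (F1) and dominated convergence show that $u_h(y)\to1$ as $\min_iy_i\to\infty$.

By lemma \ref{lem:pde} and It\^o's formula, $u_h(X_{\min(t,\tau)})$ is therefore a bounded martingale. If $\tau<\infty$, its limit is $0$, again by lemma \ref{lem:pde}. If $\tau=\infty$, its limit is almost surely $1$, because $X_t/t\to b_h\in C$. Thus $u_h(x)=\Pr(\tau=\infty)$.

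A path which stays in $\overline C$ stays in $C$ after translation by $\varepsilon\rho$, for any $\varepsilon>0$. The probability in the statement hence lies between $u_h(x)$ and $u_h(x+\varepsilon\rho)$. Letting $\varepsilon\to0$ proves the formula.

In particular $u_h\geq0$ on $C$. It is not identically zero, so it is positive by lemma \ref{lem:SMP}. It is $\Phi$-log-concave by corollary \ref{cor:polyhedron}.
\end{proof}

\subsection{Numerators at arbitrary dominant points}
If $h$ lies on a wall, both sides of \eqref{eq:WK} vanish. We then replace $u_h$ by the leading term of a perturbation.

\begin{prop}\label{prop:leading}
Let $h\in Y$ be dominant. There is a real analytic function $a$ on $\Omega$ such that
\begin{enumerate}
\item $\mathcal L_ha=0$, and $a$ vanishes on $\Omega\cap\ker\beta$ for every $\beta\in\Phi$;
\item $a$ is positive and $\Phi$-log-concave on $C$;
\item $\chi_\lambda(h)=e^{\lambda(h)}a(\lambda+\rho)/a(\rho)$ for every dominant integral weight $\lambda$.
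\end{enumerate}
\end{prop}
\begin{proof}
Choose a strictly dominant $h'\in Y$ and put $h_\varepsilon=h+\varepsilon h'$. This point is strictly dominant for $\varepsilon>0$. By analyticity we have, locally on $\Omega$ and for small $\varepsilon$, an expansion
\[
u_{h_\varepsilon}(x)=\sum_{j\geq0}a_j(x)\varepsilon^j ,
\]
where the $a_j$ are analytic on $\Omega$. They are not all zero, by proposition \ref{prop:survival}. Let $a=a_p$ be the first one which is not identically zero. Then $\varepsilon^{-p}u_{h_\varepsilon}\to a$ as $\varepsilon\to0^+$, locally uniformly together with all derivatives.

Passing to the limit in lemma \ref{lem:pde} gives (1). Passing to the limit in proposition \ref{prop:survival} shows that $a$ is non-negative and $\Phi$-log-concave on $C$. As $\Omega$ is connected, $a$ does not vanish identically on $C$. Lemma \ref{lem:SMP} then gives (2). For (3), write \eqref{eq:WK} at $h_\varepsilon$, divide by $\varepsilon^p$ and use the continuity of $\chi_\lambda$.
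\end{proof}

\begin{prop}\label{prop:strict}
Let $a$ be as in proposition \ref{prop:leading}, and let $v,v'$ be non-zero compatible vectors. Then $\partial_v\partial_{v'}(-\log a)>0$ everywhere on $C$.
\end{prop}
\begin{proof}
On $C$, put $\varphi=-\log a$, $H=\Hess\varphi$ and $m=H(v,v')$. By lemma \ref{lem:hessian}, $H$ takes its values in $\K$, so $m\geq0$. The equation $\mathcal L_ha=0$ becomes $\mathcal L_h\varphi=\frac12(d\varphi,d\varphi)$. Applying $\partial_v\partial_{v'}$ and proposition \ref{prop:reaction}, we obtain
\[
\mathcal L_hm-(d\varphi,dm)=(Hv,Hv')\leq\kappa\bigl(H(v,v)+H(v',v')\bigr)m .
\]
By lemma \ref{lem:SMP}, it is enough to show that $m$ is not identically zero.

Suppose that it is. The analytic function
\[
J=\partial_va\,\partial_{v'}a-a\,\partial_v\partial_{v'}a
\]
equals $a^2m$ on $C$, so it vanishes on the whole of $\Omega$. By lemma \ref{lem:irreducible}, there is $\beta\in\Phi$ with $\beta(v)\beta(v')\neq0$. The hyperplane $\ker\beta$ meets $\Omega$, since in affine type $\beta$ is not a multiple of $c$. The non-zero analytic function $a$ vanishes on $\Omega\cap\ker\beta$. Near a general point of this set we can therefore write $a=\beta^na_0$, with $n\geq1$ and $a_0$ analytic and nowhere zero. Then
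\[
J=n\,\beta(v)\beta(v')\,a_0^2\,\beta^{2n-2}+O(\beta^{2n-1}),
\]
which is not identically zero. This is a contradiction.
\end{proof}

\subsection{The inequality for characters}

\begin{theorem}\label{thm:main}
Let $\g$ be indecomposable of affine or finite type. Let $\lambda,\mu,\lambda',\mu'$ be dominant integral weights satisfying \eqref{eq:between} for every real coroot $\beta$. Then
\[
\chi_\lambda(h)\chi_\mu(h)\leq\chi_{\lambda'}(h)\chi_{\mu'}(h)\qquad\text{for every }h\in Y .
\]
If $\lambda'$ agrees with $\lambda$ on all coroots, or with $\mu$ on all coroots, the two sides are equal. Otherwise the inequality is strict for every $h\in Y$.
\end{theorem}
\begin{proof}
Characters are $W$-invariant, so by (F1) we may assume that $h$ is dominant. Let $a$ be given by proposition \ref{prop:leading}, and put $\varphi=-\log a$ on $C$. In $V$, set
\[
x=\mu+\rho,\qquad v=\lambda'-\mu,\qquad v'=\lambda-\lambda'=\mu'-\mu .
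\]
The inequalities in \eqref{eq:between} say precisely that $v$ and $v'$ are compatible. The four points
\[
x,\qquad x+v=\lambda'+\rho,\qquad x+v'=\mu'+\rho,\qquad x+v+v'=\lambda+\rho
\]
lie in $C$, and so does the parallelogram which they span. Since $\lambda+\mu=\lambda'+\mu'$, proposition \ref{prop:leading}(3) and \eqref{eq:integral} give
\[
\log\frac{\chi_{\lambda'}(h)\chi_{\mu'}(h)}{\chi_\lambda(h)\chi_\mu(h)}
=\int_0^1\!\!\int_0^1\partial_v\partial_{v'}\varphi(x+sv+s'v')\,ds\,ds' .
\]
The integral is zero if $v=0$ or $v'=0$. Otherwise it is positive, by proposition \ref{prop:strict}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Graded dimensions in affine type}
Let $\g$ be affine, with fundamental weights $\Lambda_i$ and distinguished vertex $0\in I$. Let $L(\lambda)_n$ be the sum of the weight spaces of weight $\lambda-\sum_in_i\alpha_i$ with $n_0=n$, and put
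\[
D_\lambda(q)=\sum_{n\geq0}\dim L(\lambda)_n\,q^n\qquad(0<q<1).
\]
This equals $e^{-\lambda(h)}\chi_\lambda(h)$, where $\alpha_0(h)=-\log q$ and $\alpha_i(h)=0$ for $i\neq0$.

For $w\in W$ and $i,j\in I$, the vectors $w\Lambda_i$ and $w\Lambda_j$ are compatible, since every real coroot is positive or negative. Theorem \ref{thm:main} gives
\[
D_\mu(q)\,D_{\mu+w\Lambda_i+w\Lambda_j}(q)<D_{\mu+w\Lambda_i}(q)\,D_{\mu+w\Lambda_j}(q)
\]
whenever the four weights are dominant integral. If $i\neq j$, these weights do not lie on a line. If $\Lambda_i$ and $\Lambda_j$ have different levels, the four levels are distinct.

\subsection{Principal specializations}
Suppose that $\alpha_i(h)=t>0$ for all $i\in I$. The denominator identity for the dual algebra gives
\[
u_h(x)=\prod_{\beta>0}\bigl(1-e^{-t\beta(x)}\bigr)^{\operatorname{mult}\beta},
\]
where $\beta\in V^*$ runs over the positive roots of that algebra, real and imaginary. Therefore
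\[
\Hess(-\log u_h)(x)=\sum_{\beta>0}\frac{t^2\operatorname{mult}\beta}{4\sinh^2(t\beta(x)/2)}\;\beta\otimes\beta .
\]
In affine type $c\otimes c$ belongs to $\K$, by (F2) and because $\K$ is closed. So each term lies in $\K$, and $\Phi$-log-concavity can be read off directly. In finite type, the limit $t\to0$ recovers the inequality between dimensions from \cite{CFS}.

\subsection{An indefinite algebra of rank two}
The definitions of $\Phi$ and $u_h$ still make sense for the Cartan matrix
\[
\begin{pmatrix}2&-m\\-m&2\end{pmatrix},\qquad m\geq3,
\]
but the invariant form is no longer positive semidefinite. We show that $u_h$ need not be $\Phi$-log-concave, even on a convex set where it is positive.

Take $\alpha_1(h)=\alpha_2(h)=1/10$. If $x_1,x_2\geq1$ and $\ell(w)\geq2$, then $(h-wh)(x)\geq m(\ell(w)-1)/10$. There are two elements of each positive length, so
\[
\lim_{m\to\infty}u_h(x)=1-e^{-x_1/10}-e^{-x_2/10},
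\]
uniformly for $x_1,x_2\geq1$. In particular, for large $m$ the function $u_h$ is positive on $\{x_1,x_2\geq14\}$.

A positive real coroot $p\alpha_1^\vee+q\alpha_2^\vee$ satisfies $p^2-mpq+q^2=1$. Hence $p\geq(m-1)q$ or $q\geq(m-1)p$. It follows that $v=(n,-1)$ and $v'=(1,-n)$ are compatible for $1\leq n\leq m-1$. Take $x=(14,n+15)$, and let first $m$ and then $n$ tend to infinity. The left side of \eqref{eq:four} tends to $(1-e^{-1.4})^2>0.56$. The right side tends to $1-2e^{-1.5}<0.56$. So \eqref{eq:four} fails for suitable $m$ and $n$.

\section{Conjectures and questions}\label{sec:questions}

\subsection{Multiplicities}
Write $c_{\lambda\mu}^\nu$ for the multiplicity of $L(\nu)$ in $L(\lambda)\otimes L(\mu)$. Under condition \eqref{eq:between}, theorem \ref{thm:main} says that
\[
\sum_\nu\bigl(c_{\lambda'\mu'}^\nu-c_{\lambda\mu}^\nu\bigr)\chi_\nu(h)\geq0\qquad\text{for all }h\in Y .
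\]
It does not give the sign of an individual coefficient. The conjecture of \cite{DP,CFS}, together with its affine analogue, is thus not settled here.

\begin{conj}
In finite and affine type, condition \eqref{eq:between} implies $c_{\lambda\mu}^\nu\leq c_{\lambda'\mu'}^\nu$ for all $\nu$.
\end{conj}

An intermediate step would be to compare the weight multiplicities of the two tensor products.

\subsection{The Hessian of the numerator}
At principal specializations, the Hessian is an explicit combination of squares of coroots. In general we have only shown that it belongs to $\K$.

\begin{question}
Let $h$ be strictly dominant and let $x\in C$. Does $\Hess(-\log u_h)(x)$ belong to the closed convex cone generated by the forms $\beta\otimes\beta$, $\beta\in\Phi$?
\end{question}

\subsection{Indefinite type}
In the rank two example above, the denominator $u_h(\rho)$ is negative for large $m$. The point $h$ therefore lies outside the region where the product in the denominator identity converges absolutely. So the example rules out our method, but does not answer the following question.

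\begin{question}
Let $\g$ be symmetrizable of indefinite type. Does \eqref{eq:between} imply \eqref{eq:char} at all real points where the four characters converge?
\end{question}

\end{document}
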